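\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathscr A}\newcommand{\cB}{\mathscr B}
\newcommand{\cE}{\mathscr E}\newcommand{\cG}{\mathscr G}
\newcommand{\cO}{\mathscr O}\newcommand{\cP}{\mathscr P}
\newcommand{\cQ}{\mathscr Q}\newcommand{\cU}{\mathscr U}
\newcommand{\cV}{\mathscr V}\newcommand{\cW}{\mathscr W}
\newcommand{\PP}{\mathbb P}\newcommand{\Z}{\mathbb Z}
\newcommand{\bk}{\Bbbk}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\HH}{H}\DeclareMathOperator{\hh}{h}

\begin{document}

\title{An elementary proof that quartic scrolls are of tame representation type}
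\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Faenzi and Malaspina that the two
smooth quartic scrolls in $\PP^5$ are of tame CM type, including the full list
of indecomposable ACM bundles. On any smooth rational normal surface scroll, an
ACM bundle has the same splitting type on all rulings, and as a result is
filtered by ACM line bundles. In degree $4$ the filtration is encoded by one
matrix, and one step of Gaussian elimination reduces the classification to
Kronecker's theorem. We also correct one point of the original statement: a
bundle of rank $2$ on $S(1,3)$, although isolated among indecomposable ACM
bundles, has a non-trivial self-extension.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\PP^n$ be a smooth projective variety with Cohen--Macaulay
coordinate ring, over an algebraically closed field $\bk$. A vector bundle on
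$X$ is ACM if none of its twists has intermediate cohomology. The varieties
with finitely many indecomposable ACM bundles up to twist were listed in
\cite{EH}. Almost all the others are CM-wild: they carry families of such
bundles of unbounded dimension, see \cite{FP}. In between lie the varieties of
\emph{tame CM type}. On these, indecomposable ACM bundles do move, but those of
a given rank form, up to twist, finitely many families of dimension at most
one. Elliptic curves are the classical example, \cite{At}.

Faenzi and Malaspina discovered that the two smooth quartic scrolls $S(2,2)$
and $S(1,3)$ in $\PP^5$ are also tame, \cite[Theorems 1, 3.1 and 3.2]{FM}. (The
remaining smooth non-degenerate quartic surface in $\PP^5$, the Veronese
surface, is CM-finite and is excluded there as well.) The purpose of this note
is to give a simpler proof of their result.

Write $H$ for the hyperplane class and $F$ for the class of a ruling. A bundle
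$\cE$ is \emph{rigid} if $\Ext^1(\cE,\cE)=0$, and \emph{exceptional} if moreover
$\End(\cE)=\bk$ and $\Ext^2(\cE,\cE)=0$. Call an indecomposable ACM bundle
\emph{isolated} if, up to isomorphism, no other one has the same rank and
determinant.

\begin{main}\label{tame}
Let $X\subset\PP^5$ be a smooth quartic scroll. Up to twist, the indecomposable
ACM bundles on $X$ are exactly the following:
\begin{enumerate}[\rm(i)]
\item for each $r\ge1$, a family of pairwise non-isomorphic Ulrich bundles of
rank $2r$, parametrized by $\PP^1$;
\item for each $r\ge0$, two exceptional Ulrich bundles of rank $2r+1$;
\item the line bundles $\cO_X$, $\cO_X(F)$, $\cO_X(2F)$;
\item if $X=S(1,3)$, the bundles $\cV$, $\cV(-F)$ and $\cW$, where $\cV$ and
$\cW$ are the unique non-split extensions:
\begin{gather*}
0\to\cO_X\to\cV\to\cO_X(3F-H)\to0,\\
0\to\cO_X(H-F)\to\cW\to\cO_X(3F-H)\to0.
\end{gather*}
\end{enumerate}
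The bundles in {\rm(ii)--(iv)} are all isolated. They are all rigid except
$\cW$, for which $\Ext^1(\cW,\cW)\simeq\bk$. In particular, $X$ is of tame CM
type.
\end{main}

The list is that of \cite{FM}, and the statement differs from theirs in one
point. In \cite[Theorem 1 and Example 1.7]{FM}, every indecomposable ACM bundle
outside the families is said to be rigid, $\cW$ included. For $\cW$ this is
false, by a dimension count given in Proposition \ref{ranktwo}. What holds for
$\cW$ is that it is isolated, which is the formulation in the abstract of
\cite{FM}. Tameness is not affected.

The original proof starts from a two-sided resolution provided by Orlov's
decomposition of the derived category. It goes on through a splitting criterion
and, for $S(1,3)$, two successive reductions of a monad, supported by a series
of vanishing lemmas. The description of Ulrich bundles as extensions was later
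reproved without derived categories in \cite{DM}, and extended to higher
dimension in \cite{AHMP}. For arbitrary ACM bundles we know of no other proof;
subsequent papers such as \cite{FMS,HoHu} refer to \cite{FM}. Our starting point
is instead the following result, valid in every degree.

\begin{main}\label{filtration}
Let $X$ be a smooth rational normal surface scroll of degree $d$. A bundle
$\cE$ on $X$ is ACM if and only if it has a finite decreasing filtration by
subbundles $(\cE_t)_{t\in\Z}$ such that each $\cE_t/\cE_{t+1}$ is a direct sum
of line bundles $\cO_X(tH+iF)$ with $-1\le i\le d-1$.
\end{main}

For $d=4$ these line bundles have so few extensions that Theorem \ref{tame}
becomes linear algebra, for both scrolls at once. The filtration is the relative
Harder--Narasimhan filtration, a classical tool for uniform bundles and for
bundles on ruled surfaces, cf.\ \cite{Han,OSS,Br}. The use of matrix pencils for
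Ulrich bundles is taken from \cite{FM}. Our contribution is to observe that the
ACM condition forces uniformity and bounds the factors of the filtration, and
that a single pivot then suffices. The results we quote are Serre duality,
cohomology and base change, the splitting of bundles on $\PP^1$, and Kronecker's
classification of pencils. The characteristic of $\bk$ is arbitrary.

In \S\ref{sec:filt} we prove Theorem \ref{filtration}. In \S\ref{sec:constr} we
construct the bundles of Theorem \ref{tame} and compute their self-extensions.
In \S\ref{sec:tame} we show that there are no others.

\section{Filtrations for bundles on scrolls}\label{sec:filt}

We first fix notation and recall the cohomology of line bundles. Then we
restrict ACM bundles to the rulings.

\subsection{Background}

Let $1\le a\le b$ and $d=a+b$. The scroll $X=S(a,b)$ is the ruled surface
$\pi:X\to\PP^1$ with
$\pi_*\cO_X(H)=\cO_{\PP^1}(a)\oplus\cO_{\PP^1}(b)$, embedded by $H$. We put
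\[
\cO(t,i)=\cO_X(tH+iF),\qquad\text{so that}\qquad\omega_X\simeq\cO(-2,d-2).
\]
We call $t$ the \emph{level} of $\cO(t,i)$; it is the degree on a ruling. The
\emph{twists} of a bundle $\cE$ are the bundles $\cE(t)=\cE(tH)$. Thus $\cE$ is
ACM if $\HH^1(\cE(t))=0$ for all $t\in\Z$. An ACM bundle is \emph{Ulrich} if
$\hh^0(\cE(t))=0$ and $\hh^0(\cE(t+1))=d\rk(\cE)$ for some $t$.

\subsection{Line bundles on scrolls}\label{lines}

Let $x,y$ be a basis of $\HH^0(\cO(0,1))$, and let $z\in\HH^0(\cO(1,-a))$ and
$w\in\HH^0(\cO(1,-b))$ correspond to the two summands of $\pi_*\cO_X(H)$. We say
that sections and cohomology classes of $\cO(m,n)$ have \emph{degree} $(m,n)$.
For $m\ge0$ we have:
\[
\pi_*\cO(m,n)=\bigoplus_{k+l=m}z^kw^l\,\cO_{\PP^1}(ka+lb+n),
\qquad R^1\pi_*\cO(m,n)=0.
\]
So for $m\ge 0$ the space $\HH^2(\cO(m,n))$ is zero, and the monomials of degree
$(m,n)$ in $x,y,z,w$ form a basis of $\HH^0(\cO(m,n))$. By \v Cech cohomology on
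$\PP^1$, a basis of $\HH^1(\cO(m,n))$ is given by the fractions:
\begin{equation}\label{fractions}
\frac{z^kw^l}{x^uy^v},\qquad k,l\ge0,\quad u,v\ge1,\quad k+l=m,\quad
ka+lb+u+v=-n.
\end{equation}
Sections act on these by multiplication, a fraction being zero as soon as $x$ or
$y$ disappears from its denominator.

Line bundles of level $-1$ have no cohomology, and \eqref{fractions} gives
$\HH^1(\cO(m,n))=0$ for $m\ge0$, $n\ge-1$. Together with Serre duality, this
shows that $\cO(t,i)$ is ACM for $-1\le i\le d-1$.

\subsection{Proof of Theorem \ref{filtration}}

An extension of ACM bundles is ACM, so the condition is sufficient. Conversely,
let $\cE$ be ACM. The base of $\pi$ is a curve, so the Leray spectral sequence
degenerates and gives:
\begin{equation}\label{leray}
\HH^1\bigl(\PP^1,\pi_*(\cE(t))\bigr)=0,\qquad
\HH^0\bigl(\PP^1,R^1\pi_*(\cE(t))\bigr)=0,\qquad\text{for all }t\in\Z.
\end{equation}
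By the second equality, $R^1\pi_*(\cE(t))$ has no torsion, so it is locally
free. As the fibres are curves, it follows that $R^1\pi_*(\cE(t))$ and
$\pi_*(\cE(t))$ both commute with base change, \cite[III.12.11]{Har}. In
particular, the numbers $\hh^1(\cE(t)|_f)$ do not depend on the fibre $f$. They
determine the splitting type of $\cE|_f$, which is therefore the same for
all~$f$.

Let $\cE_t$ be the image of the evaluation map
\[
\pi^*\pi_*(\cE(-t))\otimes\cO(t,0)\longrightarrow\cE.
\]
On a fibre $f$, the image of this map is the sum of the summands $\cO_f(n)$ of
$\cE|_f$ with $n\ge t$. So the map has constant rank, and the $\cE_t$ form a
finite decreasing filtration of $\cE$ by subbundles. The bundle
$(\cE_t/\cE_{t+1})(-t)$ is trivial on every fibre, hence equal to $\pi^*\cG_t$
for a bundle $\cG_t$ on $\PP^1$. Since $\cG_t$ splits, $\cE_t/\cE_{t+1}$ is a
direct sum of line bundles $\cO(t,i)$.

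It remains to bound $i$. On the fibres, $(\cE/\cE_t)(-t)$ has no $\HH^0$ and
$\cE_{t+1}(-t)$ has no $\HH^1$. We thus get a surjection
\[
\pi_*(\cE(-t))=\pi_*(\cE_t(-t))\twoheadrightarrow\cG_t.
\]
The first equality of \eqref{leray} now gives $\HH^1(\PP^1,\cG_t)=0$, that is,
$i\ge-1$.

Finally, $\cE'=\cE^*\otimes\omega_X$ is ACM by Serre duality. Its filtration is
$\cE'_{-t-2}=(\cE/\cE_{t+1})^*\otimes\omega_X$, as one sees on the fibres. So a
factor $\cO(t,i)$ of $\cE$ yields a factor $\cO(-t-2,d-2-i)$ of $\cE'$. The
bound just proved, applied to $\cE'$, reads $i\le d-1$. \qed

\section{Constructing ACM bundles via matrix pencils}\label{sec:constr}

From now on $d=4$. A fraction \eqref{fractions} with $n\ge-4$ has $ka+lb\le2$.
Hence the non-zero spaces $\HH^1(\cO(m,n))$ with $m\ge1$ and $n\ge-4$ are exactly
the following:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
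X&(m,n)&\text{basis of }\HH^1(\cO(m,n))\\ \hline
S(2,2)&(1,-4)&e_1=z/(xy),\quad e_2=w/(xy)\\ \hline
S(1,3)&(1,-4)&e_1=z/(x^2y),\quad e_2=z/(xy^2)\\
&(1,-3)&\eta=z/(xy)\\
&(2,-4)&z\eta=z^2/(xy)
\end{array}
\end{equation}
The classes $e_1,e_2$ will give the Ulrich bundles. The classes $\eta$ and
$z\eta$ define $\cV$ and $\cW$.

\subsection{Extensions of line bundles}

Given bundles $\cA,\cB$ and $\xi\in\Ext^1(\cB,\cA)$, write
\[
0\to\cA\xrightarrow{\iota}\cE_\xi\xrightarrow{\rho}\cB\to0
\]
for the associated extension. We denote push-out and pull-back by left and right
multiplication. Recall that $(\alpha,\beta)\in\End(\cA)\oplus\End(\cB)$ is
induced by a morphism $\cE_\xi\to\cE_{\xi'}$ if and only if
$\alpha\xi=\xi'\beta$. If this holds with $\alpha,\beta$ invertible, we call
$\xi$ and $\xi'$ \emph{equivalent}; then $\cE_\xi\simeq\cE_{\xi'}$. When $\cA$
and $\cB$ are direct sums, $\xi$ is a matrix whose rows are indexed by the
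summands of $\cA$ and whose columns are indexed by those of $\cB$. Block
diagonal matrices give direct sums. Put:
\[
\delta_\xi:\End(\cA)\oplus\End(\cB)\to\Ext^1(\cB,\cA),\qquad
(\alpha,\beta)\mapsto\alpha\xi-\xi\beta.
\]
The next lemma is standard.

\begin{lem}\label{ext}
Let $\cA=\cP^p$ and $\cB=\cQ^q$, where $\cP$ and $\cQ$ are line bundles of
levels $t$ and $s$, with $t>s$. Let $\xi,\xi'\in\Ext^1(\cB,\cA)$.
\begin{enumerate}[\rm(i)]
\item If $\cE_\xi\simeq\cE_{\xi'}$, then $\xi$ and $\xi'$ are equivalent. If
$\cE_\xi$ is decomposable, then $\xi$ is equivalent to a direct sum of two
smaller matrices.
\item We have $\dim\End(\cE_\xi)=\dim\Hom(\cB,\cA)+\dim\ker\delta_\xi$.
\item If $t=s+1$ and $\delta_\xi$ is surjective, then $\cE_\xi$ is rigid.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Hom(\cA,\cB)=0$, every morphism $\cE_\xi\to\cE_{\xi'}$ preserves $\cA$.
So it induces constant matrices $\alpha,\beta$ with $\alpha\xi=\xi'\beta$.
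Applied to isomorphisms and to idempotents, this gives (i). The morphisms with
$\alpha=\beta=0$ are those coming from $\Hom(\cB,\cA)$, whence (ii).

If $t=s+1$, then $\Ext^1(\cA,\cB)=0$. Also $\Ext^1(\cA,\cA)$ and
$\Ext^1(\cB,\cB)$ vanish. Hence $\Ext^1(\cA,\cE_\xi)=0$, and both maps in
\[
\Ext^1(\cB,\cA)\to\Ext^1(\cB,\cE_\xi)\to\Ext^1(\cE_\xi,\cE_\xi)
\]
are surjective. Their composition $\zeta\mapsto\iota\zeta\rho$ kills the image
of $\delta_\xi$, because $\iota\xi=0$ and $\xi\rho=0$. This proves (iii).
\end{proof}

\subsection{Reminder on matrix pencils}

A \emph{pencil} of size $p\times q$ is a pair $(M,N)$ of linear maps
$\bk^q\to\bk^p$, considered up to change of bases. The sizes $1\times0$ and
$0\times1$ are allowed. Every pencil is a direct sum of indecomposable ones.

Let $R_r$ be the space of forms of degree $r$ in two variables $\sigma,\tau$,
with $R_{-1}=0$. Let $\Lambda\simeq\PP^1$ be the line of non-zero linear forms
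$\ell$ up to scalar. Multiplication by $\sigma$ and $\tau$ defines pencils:
\[
C_r:R_{r-1}\rightrightarrows R_r\quad(r\ge0),\qquad
D_{r,\ell}:R_{r-1}\rightrightarrows R_r/\bk\ell^r\quad(r\ge1,\ \ell\in\Lambda).
\]
For $\ell=\tau-\lambda\sigma$, the bases of monomials in $\sigma,\ell$ put
$D_{r,\ell}$ in the usual form $(I,\lambda I+J)$, where $J$ is the nilpotent
Jordan block of size $r$. Likewise $D_{r,\sigma}$ is $(J,I)$.

\begin{thm}[Kronecker, see {\cite[\S VIII.7]{ARS}}]\label{kronecker}
The pencils $C_r$, their transposes and the pencils $D_{r,\ell}$ form a complete
list, without repetitions, of the indecomposable pencils.
\end{thm}

The endomorphisms of $C_r$, and hence those of its transpose, are scalars.
Indeed, as a matrix of linear forms, $C_r$ is a map
$\cO_{\PP^1}(-1)^r\to\cO_{\PP^1}^{r+1}$ which is injective at each point. An
endomorphism of $C_r$ is determined by its action on the cokernel, which is a
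line bundle.

\subsection{Ulrich bundles}

A pencil $(M,N)$ of size $p\times q$ is the same thing as a class
$\xi=Me_1+Ne_2$ defining an extension:
\[
0\to\cO(0,-1)^p\to\cU(M,N)\to\cO(-1,3)^q\to0.
\]
The line bundles $\cO(0,-1)$ and $\cO(-1,3)$ are ACM, have no sections, and have
$\hh^0=4$ once twisted by $H$. Therefore $\cU(M,N)$ is Ulrich.

\begin{prop}\label{ulrich}
The bundles given by indecomposable pencils are indecomposable. The two of rank
$2r+1$ are exceptional. Those of rank $2r$ are pairwise non-isomorphic, and are
the fibres of a vector bundle on $X\times\Lambda$.
\end{prop}

\begin{proof}
By Lemma \ref{ext}(i) and Theorem \ref{kronecker}, all these bundles are
indecomposable and the $\cU(D_{r,\ell})$ are pairwise non-isomorphic.

If $|p-q|=1$, then $\delta_\xi$ maps a space of dimension $p^2+q^2=2pq+1$ to one
of dimension $2pq$. Its kernel is the space of endomorphisms of the pencil,
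which is $\bk$. So $\delta_\xi$ is surjective and $\cE_\xi$ is rigid. As
$\HH^0(\cO(1,-4))=0$, Lemma \ref{ext}(ii) gives $\End(\cE_\xi)=\bk$. Also
$\Ext^2(\cE_\xi,\cE_\xi)=0$, because $\cE_\xi^*\otimes\cE_\xi$ is filtered by
line bundles of level at least $-1$.

Finally, $\cU(C_r)$ contains $\cO(0,-1)\otimes R_r$, and $\cU(D_{r,\ell})$ is its
quotient by $\cO(0,-1)\otimes\bk\ell^r$. The lines $\bk\ell^r$ form a subbundle
$\cO_\Lambda(-r)$ of $R_r\otimes\cO_\Lambda$. The required family is the
quotient of $\cU(C_r)\boxtimes\cO_\Lambda$ by the subbundle
$\cO(0,-1)\boxtimes\cO_\Lambda(-r)$.
\end{proof}

\subsection{Three bundles of rank two on $S(1,3)$}

\begin{prop}\label{ranktwo}
The bundles $\cV$, $\cV(-F)$ and $\cW$ are ACM and indecomposable. The first two
are rigid, while $\Ext^1(\cW,\cW)\simeq\bk$.
\end{prop}

\begin{proof}
Each is a non-split extension of ACM line bundles, so it is ACM, and it is
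indecomposable by Lemma \ref{ext}(i). In each case $\delta_\xi$ is a surjection
$\bk^2\to\bk$. So $\cV$ and $\cV(-F)$ are rigid by Lemma \ref{ext}(iii).

The space $\HH^0(\cO(2,-4))$ has basis $zw,\,x^2w^2,\,xyw^2,\,y^2w^2$. Hence
$\dim\End(\cW)=5$ by Lemma \ref{ext}(ii). The bundle $\cW^*\otimes\cW$ is
filtered by $\cO(2,-4)$, two copies of $\cO_X$, and $\cO(-2,4)$. The last of
these is Serre dual to $\cO(0,-2)$, so the triples $(\hh^0,\hh^1,\hh^2)$ are:
\[
(4,1,0),\qquad(1,0,0),\qquad(1,0,0),\qquad(0,1,0).
\]
Thus $\Ext^2(\cW,\cW)=0$ and $\chi(\cW^*\otimes\cW)=4$, so that
$\dim\Ext^1(\cW,\cW)=5-4=1$.
\end{proof}

\section{Tameness of quartic scrolls}\label{sec:tame}

We now turn the filtration of Theorem \ref{filtration} into a matrix, and find a
pivot in it.

\subsection{The matrix of an ACM bundle}

Call $\cO(t,i)$ \emph{low} if $i\in\{-1,0\}$ and \emph{high} if
$i\in\{1,2,3\}$. For $t>s$ and $-1\le i,j\le3$, the space
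$\Ext^1(\cO(s,j),\cO(t,i))=\HH^1(\cO(t-s,i-j))$ is either zero or listed in
\eqref{table}, and in the latter case $j-i\ge3$. So, in this range:
\begin{equation}\label{lowhigh}
\Ext^1(\cO(s,j),\cO(t,i))=0\quad
\text{unless $\cO(t,i)$ is low and $\cO(s,j)$ is high.}
\end{equation}

Let $\cA$ be a direct sum of low line bundles and $\cB$ a direct sum of high
ones. We say that $\xi\in\Ext^1(\cB,\cA)$ is \emph{admissible} if its entry in a
row $\cO(t,i)$ and a column $\cO(s,j)$ is zero whenever $t\le s$. All non-zero
entries of $\xi$ then lie in the spaces \eqref{table}.

\begin{lem}\label{matrix}
Every ACM bundle $\cE$ on $X$ is isomorphic to $\cE_\xi$ for some admissible
$\xi$.
\end{lem}

\begin{proof}
Filter $\cE$ as in Theorem \ref{filtration}. We show by induction on the rank
that there is such a $\xi$, with
$\cA\oplus\cB\simeq\bigoplus_t\cE_t/\cE_{t+1}$. This is clear for $\cE=0$.
Otherwise, take the largest $t$ with $\cE_t\ne0$, and write
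$\cE_t=\cA_0\oplus\cB_0$, separating low summands from high ones. By induction,
$\cE'=\cE/\cE_t$ is given by an admissible class $\xi'\in\Ext^1(\cB',\cA')$,
where all summands of $\cA'$ and $\cB'$ have level less than $t$.

By \eqref{lowhigh} we have $\Ext^1(\cE',\cB_0)=0$. Hence
$\cE\simeq\cE''\oplus\cB_0$, where $\cE''$ contains $\cA_0$ with quotient $\cE'$.
Again by \eqref{lowhigh} we have $\Ext^1(\cA',\cA_0)=0$, so the preimage of
$\cA'$ in $\cE''$ is $\cA_0\oplus\cA'$. Therefore $\cE\simeq\cE_\xi$ with
\[
\xi=\begin{pmatrix}\zeta&0\\ \xi'&0\end{pmatrix}
\in\Ext^1(\cB'\oplus\cB_0,\cA_0\oplus\cA')
\]
for some $\zeta\in\Ext^1(\cB',\cA_0)$. This matrix is admissible, since $t$
exceeds all the levels in $\cB'$.
\end{proof}

\subsection{Gaussian elimination}

Let $\cA=\cA_1\oplus\cA_2$ and $\cB=\cB_1\oplus\cB_2$, and write
$\xi\in\Ext^1(\cB,\cA)$ in blocks $\xi_{ij}\in\Ext^1(\cB_j,\cA_i)$. We call
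$\xi_{11}$ a \emph{pivot} if it is non-zero and there are morphisms
$\varphi:\cA_1\to\cA_2$ and $\psi:\cB_2\to\cB_1$ with $\xi_{21}=\varphi\xi_{11}$
and $\xi_{12}=\xi_{11}\psi$.

\begin{lem}\label{pivot}
If $\cE_\xi$ is indecomposable and $\xi_{11}$ is a pivot, then
$\cE_\xi\simeq\cE_{\xi_{11}}$.
\end{lem}

\begin{proof}
The non-zero bundle $\cE_{\xi_{11}}$ is a direct summand of $\cE_\xi$, because
\[
\begin{pmatrix}1&0\\-\varphi&1\end{pmatrix}
\begin{pmatrix}\xi_{11}&\xi_{12}\\ \xi_{21}&\xi_{22}\end{pmatrix}
\begin{pmatrix}1&-\psi\\0&1\end{pmatrix}
=\begin{pmatrix}\xi_{11}&0\\0&\xi_{22}-\varphi\xi_{11}\psi\end{pmatrix}.
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{tame}}

Let $\cE$ be an indecomposable ACM bundle. By Lemma \ref{matrix} we may write
$\cE=\cE_\xi$ with $\xi$ admissible. If $\xi=0$, then $\cE$ is a line bundle
$\cO(t,i)$ with $-1\le i\le3$. Up to twist, it appears in (ii) if
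$i\in\{-1,3\}$, and in (iii) otherwise. So assume $\xi\ne0$.

\medskip\noindent
\emph{Case 1: some entry of degree $(1,-4)$ is non-zero.}
An entry has this degree exactly when its row is $\cO(t,-1)$ and its column is
$\cO(t-1,3)$ for some $t$. So, after a twist, the rows $\cO(0,-1)$ and the
columns $\cO(-1,3)$ cut out a non-zero pencil. Constant operations on these rows
and columns preserve admissibility, and turn the pencil into a direct sum of
indecomposable ones. Let $\xi_{11}=Me_1+Ne_2$ be a summand with
$(M,N)\ne(0,0)$, of size $p\times q$. We claim that $\xi_{11}$ is a pivot of
$\xi$.

The entries of degree $(1,-4)$ in $\xi_{21}$ and $\xi_{12}$ belong to the pencil
we have just decomposed, so they vanish. On $S(2,2)$ this means
$\xi_{21}=0$ and $\xi_{12}=0$, and the claim holds. On $S(1,3)$ we have
$xe_1=ye_2=\eta$ and $xe_2=ye_1=0$, hence:
\[
x\,\xi_{11}=M\eta,\qquad y\,\xi_{11}=N\eta.
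\]
The rows of $M$ and $N$ together span $\bk^q$, since a common kernel vector
would split off from $(M,N)$ a summand of size $0\times1$. Now the entries in a
given row of $\xi_{21}$ all have the same degree. So by \eqref{table}, a
non-zero row equals $c\,\eta$ or $c\,z\eta$ for a row vector $c\in\bk^q$.
Writing $c=c'M+c''N$, we see that this row is
\[
(c'x+c''y)\,\xi_{11}\qquad\text{or}\qquad z(c'x+c''y)\,\xi_{11}.
\]
Thus $\xi_{21}=\varphi\xi_{11}$ for some $\varphi$. In the same way, the columns
of $M$ and $N$ span $\bk^p$, and the transposed argument gives
$\xi_{12}=\xi_{11}\psi$. This proves the claim. By Lemma \ref{pivot},
$\cE\simeq\cU(M,N)$ is one of the bundles of Proposition \ref{ulrich}, which
make up (i) and (ii).

\medskip\noindent
\emph{Case 2: all entries of degree $(1,-4)$ are zero.}
By \eqref{table}, $X=S(1,3)$ and each non-zero entry is a scalar multiple of
$\eta$ or of $z\eta$. Let $\xi_{11}$ be a non-zero entry, of the first kind if
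there is one. Every entry of $\xi$ is then the product of $\xi_{11}$ with a
scalar or with a scalar multiple of $z$, so $\xi_{11}$ is a pivot. By Lemma
\ref{pivot}, $\cE$ is a non-split extension
\[
0\to\cO(t,i)\to\cE\to\cO(s,j)\to0,\qquad-1\le i,j\le3,
\]
whose class has degree $(1,-3)$ or $(2,-4)$. In the first case $(i,j)$ is
$(0,3)$ or $(-1,2)$, and $\cE$ is a twist of $\cV$ or of $\cV(-F)$. In the second
case $(i,j)=(-1,3)$, and $\cE$ is a twist of $\cW$.

\medskip
So the list is complete. Line bundles are rigid as $\HH^1(\cO_X)=0$, and
Propositions \ref{ulrich} and \ref{ranktwo} give all the other assertions about
its members, except that those in (ii)--(iv) are isolated.

This last point is clear in rank $1$. In general, twisting by $tH$ adds
$t\rk(\cE)$ to the level of $\det(\cE)$ and leaves the coefficient of $F$
unchanged. In particular, distinct twists of a bundle have distinct
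determinants. In rank at least $3$ only the bundles $\cU(M,N)$ occur. They have
rank $p+q$ and determinant $\cO(-q,3q-p)$, and the numbers $p+q$ and $3q-p$
determine $p$ and $q$. In rank $2$, the determinants of $\cU(D_{1,\ell})$, $\cV$,
$\cV(-F)$ and $\cW$ are:
\[
\cO(-1,2),\qquad\cO(-1,3),\qquad\cO(-1,1),\qquad\cO(0,2).
\]
These remain distinct when levels are taken modulo $2$. Hence the indecomposable
ACM bundles of given rank and determinant, if there are any, consist either of a
single bundle from (ii)--(iv) or of a single family from (i), suitably twisted.
In each rank there are, up to twist, finitely many such bundles and at most one
such family, so $X$ is of tame CM type. \qed

\begin{thebibliography}{AHMP}

\bibitem[AHMP]{AHMP} M.~Aprodu, S.~Huh, F.~Malaspina, J.~Pons-Llopis,
\emph{Ulrich bundles on smooth projective varieties of minimal degree},
Proc. Amer. Math. Soc. \textbf{147} (2019), 5117--5129.

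\bibitem[At]{At} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve},
Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[ARS]{ARS} M.~Auslander, I.~Reiten, S.~O.~Smal\o,
\emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem[Br]{Br} J.~E.~Brosius, \emph{Rank-2 vector bundles on a ruled
surface.~I}, Math. Ann. \textbf{265} (1983), 155--168.

\bibitem[DM]{DM} R.~Di~Gennaro, F.~Malaspina, \emph{Castelnuovo--Mumford
regularity and splitting criteria for logarithmic bundles over rational normal
scroll surfaces}, arXiv:2307.01523.

\bibitem[EH]{EH} D.~Eisenbud, J.~Herzog, \emph{The classification of homogeneous
Cohen--Macaulay rings of finite representation type}, Math. Ann. \textbf{280}
(1988), 347--352.

\bibitem[FM]{FM} D.~Faenzi, F.~Malaspina, \emph{Surfaces of minimal degree of
tame representation type and mutations of Cohen--Macaulay modules}, Adv. Math.
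\textbf{310} (2017), 663--695. Numbering as in arXiv:1409.4892.

\bibitem[FMS]{FMS} D.~Faenzi, F.~Malaspina, G.~Sanna, \emph{Non-Ulrich
representation type}, Algebr. Geom. \textbf{8} (2021), 405--429.

\bibitem[FP]{FP} D.~Faenzi, J.~Pons-Llopis, \emph{The Cohen--Macaulay
representation type of projective arithmetically Cohen--Macaulay varieties},
\'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021), Article 8.

\bibitem[Han]{Han} C.~C.~Hanna, \emph{Decomposing algebraic vector bundles on
the projective line}, Proc. Amer. Math. Soc. \textbf{61} (1976), 196--200.

\bibitem[Har]{Har} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in
Mathematics 52, Springer, 1977.

\bibitem[HH]{HoHu} Y.~Hong, S.~Huh, \emph{Extension-weight covering quivers and
toric wildness of rational normal scrolls}, arXiv:2612.20051.

\bibitem[OSS]{OSS} C.~Okonek, M.~Schneider, H.~Spindler, \emph{Vector bundles on
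complex projective spaces}, Progress in Mathematics 3, Birkh\"auser, 1980.

\end{thebibliography}

\end{document}
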